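# The Dynamic Expander Hierarchy via Local Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goranci, Räcke, Saranurak and Tan showed that an expander hierarchy of a fully dynamic $n$-vertex graph can be maintained in $2^{O(\log^{3/4}n)}$ amortized update time against an adaptive adversary. We give a short proof of this theorem. Each level of the hierarchy is maintained by three rules, which we analyze with one potential function and one charging argument. The only outside ingredient is ordinary static expander decomposition. We use no pruning theorem, no batching scheme, no witness embeddings and no static boundary-linked decomposition. The proof also gives more: our hierarchy has no slack, and another choice of parameters lowers the update time to $2^{O(\sqrt{\log n\log\log n})}$.

## 1 Introduction

Cut and flow problems are easy on trees, and Räcke [Räc02] showed that every graph has a tree with approximately the same cuts and flows. Goranci, Räcke, Saranurak and Tan [GRST21] found such a tree that withstands edge updates. Their *expander hierarchy* is built from the bottom up: split the graph into well-connected clusters, contract them, and repeat. Their main theorem, that the hierarchy can be maintained in subpolynomial time, has since led to algorithms for dynamic minimum cut [EHL25] and minimum-cost flow [BCK+24].

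The hierarchy is simple to describe, but the known proofs of the theorem are long. In this paper we give a short one.

### 1.1 Our Results: A Hierarchy Without Slack

Graphs are undirected and unweighted. They may have parallel edges and loops, and a loop adds $1$ to the degree. For a vertex set $S$, let $\operatorname{vol}_G(S)$ be its total degree and $\operatorname{out}_G(S)$ the number of edges leaving it. A graph $G=(V,E)$ is a *$\phi$-expander* if
$$\operatorname{out}_G(S)\ge\phi\min\{\operatorname{vol}_G(S),\operatorname{vol}_G(V\setminus S)\}\quad\text{for all }S\subseteq V.$$
The graph $G[U]^q$ is the induced subgraph $G[U]$ with $\lceil q\rceil$ loops added at $v$ for each edge from $v$ to $V\setminus U$. The notation $\tilde O$ hides $\operatorname{polylog}(n)$ factors.

**Definition 1.1** ([GRST21]). An *$(\alpha,\phi)$-decomposition with slack $s\ge1$* of an $m$-edge graph $G$ is a partition $\mathcal U$ of its vertices into *clusters*, with a number $\phi_U\ge\phi$ for each cluster $U$, such that:

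1. $\sum_{U\in\mathcal U}\operatorname{out}_G(U)\le\tilde O(\phi m)$.
2. Each $G[U]^{\alpha/\phi_U}$ is a $(\phi_U/s)$-expander.
3. Each cluster has $\operatorname{out}_G(U)\le\tilde O(\phi_U\operatorname{vol}_G(U))$.

Let $G_{\mathcal U}$ be obtained by contracting each cluster, keeping parallel edges and dropping loops. An *$(\alpha,\phi)$-expander hierarchy* of depth $t$ and slack $s$ is a sequence $G=G^0,\dots,G^t$ in which $G^t$ has no edges and each $G^{i+1}$ is the contraction of such a decomposition of $G^i$. It is stored as a forest: each vertex $u$ of $G^i$ is joined to its cluster by an edge of capacity $\deg_{G^i}(u)$. "No slack" means $s=1$.

The main theorem of [GRST21] is the following.

**Theorem 1.2** ([GRST21, Theorem 1.1]). *For an $n$-vertex graph under edge insertions and deletions, one can explicitly maintain a $(1/\operatorname{polylog}n,\,2^{-O(\log^{3/4}n)})$-expander hierarchy of depth $O(\log^{1/4}n)$ and slack $2^{O(\log^{1/2}n)}$ in amortized update time $2^{O(\log^{3/4}n)}$. The algorithm succeeds with high probability against an adaptive adversary.*

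We prove a stronger statement. Setting $\phi=2^{-\log^{3/4}n}$ in it gives Theorem 1.2.

**Theorem 1.3.** *Let $1/n\le\phi\le2^{-\sqrt{\log n}}$. For an $n$-vertex graph under edge insertions and deletions, one can explicitly maintain an $(\alpha,\phi)$-expander hierarchy with no slack, $\alpha=\Theta(1/\log^5n)$ and depth $t=O(\log n/\log(1/\phi))$, in amortized update time $\phi^{-3}(\log n)^{O(t)}$. The algorithm succeeds with high probability against an adaptive adversary.*

### 1.2 Applications

By [GRST21, Theorem 5.2], a hierarchy of depth $t$ and slack $s$ is a tree flow sparsifier of quality $O(s\log m)^t\cdot O(\max\{1/\alpha,1/\phi\}/\alpha^{t-1})$. We use this result only here. Taking $\phi=2^{-\sqrt{\log n\log\log n}}$ in Theorem 1.3 gives the following.

**Corollary 1.4.** *A tree flow sparsifier of a fully dynamic unweighted graph can be maintained, with high probability, with quality and amortized update time both $2^{O(\sqrt{\log n\log\log n})}$.*

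We do not treat the deterministic and worst-case variants, which are separate theorems in [GRST21].

### 1.3 Comparison of Techniques

The proof in [GRST21] has three layers. The first is a static algorithm for Definition 1.1, which reanalyzes the trimming step of Saranurak and Wang [SW19]. The second is a pruning theorem for clusters with boundary loops. The third runs this pruning on $\Theta(\sqrt{\log n})$ nested batch sizes, in mutual recursion with the static algorithm. The slack comes from the batching.

The closest later work maintains a decomposition that is only refined between restarts, as ours is. Hua, Kyng, Probst Gutenberg and Wu [HKPW23] do this with embedded witness expanders and batching. Sulser and Probst Gutenberg [SP24] keep the witnesses and replace the batching by a push-pull-relabel flow algorithm with polylogarithmic losses. Van den Brand et al. [BCK+24] build a hierarchy on these two works, with update time $2^{O(\log^{3/4}n\log\log n)}$. These papers also handle directed or capacitated graphs, which we do not. Polylogarithmic slack can plausibly be extracted from [SP24] as well, so our main contribution is the short proof.

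Several of our ingredients are borrowed.

- Turning cut edges into vertex weight appears in [GRST21, Li21, BCK+24].
- Decomposing detached pieces afresh, and raising $\phi_U$ when the boundary is large, both appear in [GRST21].
- Certifying expansion by a flow on top of an earlier expander is from [SW19]. Cutting along a level set of labels is from [OZ14, HRW17].
- Letting labels fall, so that flow can be withdrawn, is the idea of [SP24].
- Deriving flows from vertex potentials and running coordinate descent on them is known from local clustering [FWY20, LG20].

What we add is the accounting by *fresh* and *settled* weight described next, and an integer local search that finds exactly the sets this accounting can pay for.

## 2 Technical Overview

The number of updates multiplies from level to level. So the task is to maintain one decomposition while making only polylogarithmically many edge updates to $G_{\mathcal U}$ per update to $G$.

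**Cut edges as weight.** Each vertex has a weight, initially its degree, which grows whenever an incident edge is cut or updated. Expansion with respect to these weights gives Property 2, and a total weight of $O(m)$ gives Property 1. The danger is a cascade: cutting edges creates weight, and weight creates sparse cuts.

**Fresh and settled weight.** When a cluster is created, it is an expander for the weights of that moment. We call this weight *settled* and all later weight *fresh*. If the fresh weight can be routed to the settled weight, the cluster still expands. Otherwise we find a set $X$ with small boundary, at least half of whose weight is fresh. We detach $X$, settle its weight, and decompose it statically. The weight this creates is at most a quarter of the weight it settles. Each unit settles only once, so the cascade dies out. There is no recursion, and $X$ need not be small.

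**Flows from labels.** To get the factor of a quarter, the capacity of an edge must be much larger than the weight it leaves behind when removed. Removing an edge may then force flow to be withdrawn. We therefore store no flow at all. The flow is a function of integer vertex labels, which move up or down by one, and every move lowers a nonnegative energy.

**Clusters with large boundary.** If a cluster violates Property 3, we double $\phi_U$ and add the corresponding weight. The boundary of the cluster pays for this.

## 3 Preliminaries

**Conventions.** Logarithms are binary and $n$ is sufficiently large. We fix $N=\operatorname{poly}(n)$ with $N\ge n$ such that the graph always has at most $N/8$ edges and there are at most $N$ updates. We put $L=\lceil\log N\rceil$. A longer sequence is handled by starting afresh every $N/2$ updates, and the probability bound then applies to each block.

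An initial graph is loaded by inserting its edges, so we may assume that the input starts without edges. Contracted graphs also undergo *vertex updates*, which insert or delete an isolated vertex. For a function $g$ on vertices we write $g(S)=\sum_{v\in S}g(v)$.

**Static decomposition.** We rely on the following result of Saranurak and Wang.

**Fact 3.1** ([SW19, Theorems 1.2 and 2.2]). *Given an $m$-edge graph $F$ and $\psi\in(0,1)$, each of the following can be done in time $O(m\log^4m/\psi)$ with high probability in $m$.*

*(a) Partition $V(F)$ so that $F[Y]^1$ is a $\psi$-expander for each part $Y$, and $O(\psi m\log^3m)$ edges join different parts.*

*(b) Correctly report that $F$ is a $\psi$-expander, or find a cut of conductance $O(\psi\log^2m)$.*

We need (a) with vertex weights, and with an error probability that is small even on small inputs. Adding loops and repeating gives the next lemma. The routine details are in Appendix A.

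**Lemma 3.2.** *There is an integer $\gamma=\Theta(\log^5N)$ with the following property. Suppose we are given a graph $F$ on a vertex set $X$, positive integers $b(v)\ge\deg_F(v)$ with $b(X)\le N$, and $\psi\in(0,1)$. In time $\tilde O(b(X)/\psi)$, with probability at least $1-N^{-10}$, we can partition $X$ so that:*

1. *at most $\gamma\psi\,b(X)$ edges join different parts;*
2. *for each part $Y$ and each $S\subseteq Y$, at least $\psi\min\{b(S),b(Y\setminus S)\}$ edges join $S$ to $Y\setminus S$.*

## 4 Fully Dynamic Expander Decomposition

Fix $\phi$ as in Theorem 1.3, and set
$$\alpha=\frac1{57600\gamma},\qquad\lambda=\lfloor\alpha/\phi\rfloor,\qquad\Lambda=300\gamma\lambda,\qquad c=32\Lambda,\qquad h=2c^2L.$$
Note that $6c=\lambda/\alpha\le1/\phi$ and $\lambda\ge\alpha/(2\phi)$. This section proves the following one-level theorem.

**Theorem 4.1.** *Let $G$ start without edges and undergo $k$ edge updates, mixed with any number of vertex updates. As long as all calls to Lemma 3.2 succeed, the algorithm below explicitly maintains an $(\alpha,\phi)$-decomposition $\mathcal U$ with no slack, together with $G_{\mathcal U}$. Moreover:*

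1. *After each update, $|E(G_{\mathcal U})|\le\sqrt\phi\,|E(G)|$.*
2. *The graph $G_{\mathcal U}$ undergoes $O(\gamma k)$ edge updates in total.*
3. *The edge updates take total time $\tilde O(k/\phi^3)$. A vertex update takes time $\tilde O(1)$ and causes one vertex update to $G_{\mathcal U}$.*

### 4.1 The Key Subroutine

Let $H$ be a graph, and write $\partial(S)=\operatorname{out}_H(S)$. Each vertex has a *fresh weight* $a(v)\ge0$ and a *settled weight* $b(v)\ge\deg_H(v)$, both integers. Its *weight* is $w(v)=a(v)+b(v)$, and the total weight is at most $N$.

Each vertex also has a *label* $x(v)\in\{0,\dots,h\}$, initially $0$. Let $\operatorname{clip}(z)=\max\{-c,\min\{c,z\}\}$. An edge $vu$ of $H$ carries $\operatorname{clip}(x(v)-x(u))$ units of flow from $v$ to $u$. The *excess* of $v$ is the integer
$$\operatorname{ex}(v)=a(v)-\sum_{vu\in E(H)}\operatorname{clip}(x(v)-x(u)).$$
Thus the net flow leaving a set $S$ is $a(S)-\operatorname{ex}(S)$. There are two *moves*:

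- **Raise.** If $x(v)<h$ and $\operatorname{ex}(v)>3b(v)$, increase $x(v)$ by $1$.
- **Lower.** If $x(v)>0$ and $\operatorname{ex}(v)<b(v)$, decrease $x(v)$ by $1$.

A vertex of weight zero has excess zero and never moves. Hence vertices with positive labels have positive weight.

Call a nonempty set $X$ of vertices of positive weight *overloaded* if
$$b(X)\le a(X)\qquad\text{and}\qquad\partial(X)\le2a(X)/c.$$

**Lemma 4.2** (Flow or cut). *Suppose that no move is possible, and let $U$ be a set with $\partial(U)=0$.*

1. *If all labels in $U$ are below $h$, then $a(S)\le3b(S)+c\,\partial(S)$ for every $S\subseteq U$.*
2. *Otherwise, given access to $U$ in order of labels, we can find an overloaded set $X\subseteq U$ in time $\tilde O(a(X))$.*

*Proof.* In the first case no vertex can be raised, so $\operatorname{ex}(S)\le3b(S)$. The flow leaving $S$ is at most $c\,\partial(S)$, and the claim follows.

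In the second case, let $S_j=\{v\in U:x(v)\ge h-jc\}$. Take the least $j\ge0$ with $w(S_{j+1})\le(1+1/c)\,w(S_j)$, and put $X=S_j$. Since $w(S_0)\ge1$, we have $2^{j/c}\le(1+1/c)^j\le w(S_j)\le N$, so $j\le cL$. By the choice of $h$, all labels in $S_{j+1}$ are positive. Scanning $U$ from the top label downwards therefore finds $X$ in time $\tilde O(w(S_{j+1}))=\tilde O(w(X))$.

Let $f$ be the net flow leaving $X$. No vertex of $X$ can be lowered, so $\operatorname{ex}(X)\ge b(X)$, that is,
$$f\le a(X)-b(X).$$
Every edge leaving $X$ goes to a lower label and so carries flow outwards. It carries exactly $c$ units unless it ends in $S_{j+1}\setminus X$. At most $w(S_{j+1}\setminus X)\le w(X)/c$ edges end there. Hence
$$f\ge0\qquad\text{and}\qquad f\ge c\,\partial(X)-w(X).$$
Comparing with the upper bound gives $b(X)\le a(X)$ and $c\,\partial(X)\le2a(X)$. In particular $w(X)\le2a(X)$, which gives the time bound. ∎

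To count moves, let $g(z)=\int_0^z\operatorname{clip}(y)\,dy$, an even nonnegative function. Define the *energy*
$$\mathcal E=\sum_{uv\in E(H)}g(x(u)-x(v))+\sum_v\Big(2b(v)\,x(v)+a(v)\,(h-x(v))\Big).$$
All its terms are nonnegative.

**Lemma 4.3.** *A move at $v$ decreases $\mathcal E$ by at least $1+\deg_H(v)/2$.*

*Proof.* Let $x(v)$ change by $\delta=\pm1$. Since $\operatorname{clip}$ is $1$-Lipschitz, $g(z+\delta)\le g(z)+\delta\operatorname{clip}(z)+1/2$. So $\mathcal E$ changes by at most
$$\delta\,(2b(v)-\operatorname{ex}(v))+\deg_H(v)/2.$$
For either move, the first summand is at most $-b(v)-1\le-\deg_H(v)-1$. ∎

### 4.2 The Algorithm

The algorithm keeps a subgraph $H$ of $G$. Its edges are *live*, and the other edges of $G$ are *dead*. It also keeps weights and labels as above, the partition $\mathcal U$, and an integer *rate* $r(U)$ for each cluster. The notations $\operatorname{out}$ and $\operatorname{vol}$ always refer to $G$.

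To *issue* weight to $v$ is to add it to $a(v)$. To *retire* a live edge *with fee $p$* is to remove it from $H$ and issue $p$ to each endpoint. Clusters are split by the following procedure, which is applied to an overloaded subset $X$ of a cluster $U$.

> **Rebuild($X$)**
> 1. Retire every live edge leaving $X$, with fee $\Lambda$.
> 2. For each $v\in X$, set $b(v)\gets w(v)$, $a(v)\gets0$ and $x(v)\gets0$.
> 3. Apply Lemma 3.2 to $H[X]$ with weights $b$ and $\psi=6/\Lambda$. Retire every live edge between different parts, with fee $\lambda$.
> 4. Replace $U$ by these parts and, if it is nonempty, $U\setminus X$. All of them get rate $r(U)$.

**Epochs.** An epoch that opens with $m_0$ edges handles $\lfloor m_0/\Lambda\rfloor$ edge updates. The next edge update is applied to $G$ and opens a new epoch.

To open an epoch, set $H=G$, $b=0$ and $x=0$, and set $a(v)=\deg_G(v)$ by issuing this much weight to each $v$. Isolated vertices are singleton clusters, the remaining vertices form one cluster $X$, and all rates are $1$. If $X$ is nonempty, it is overloaded, and we call Rebuild($X$). Vertices that had weight zero and are still isolated are not touched.

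**Updates.** When an edge is inserted or deleted within an epoch, issue $\Lambda$ to each endpoint. An inserted edge is dead. A deleted edge leaves $G$, and also $H$ if it was live.

An inserted vertex is a singleton cluster with rate $1$, weight $0$ and label $0$. A deleted vertex is removed together with its cluster, which we will see is a singleton.

**Rules.** After opening an epoch and after each edge update, repeatedly apply the first applicable rule below. When none applies, the algorithm is *at rest*.

> **Move.** If a move is possible, make it.
>
> **Split.** If a cluster $U$ contains a vertex with label $h$, find an overloaded $X\subseteq U$ by Lemma 4.2 and call Rebuild($X$).
>
> **Double.** If a cluster $U$ has $\lambda\operatorname{out}(U)>4L\,r(U)\operatorname{vol}(U)$, issue $r(U)\deg_G(v)$ to each $v\in U$, and then double $r(U)$.

The conductance bound of a cluster is $\phi_U=\alpha\,r(U)/\lambda=r(U)/(6c)$. It satisfies $\phi_U\ge\alpha/\lambda\ge\phi$.

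### 4.3 The Analysis

Fix an epoch that opens with $m_0$ edges, and let $W$ be the total weight issued in it so far. Within an epoch, $w(v)$ never decreases. The next two lemmas are proved together by induction over the steps of the epoch. In particular, they supply the preconditions of Lemmas 3.2 and 4.2 for the next step.

**Lemma 4.4** (Invariants). *After the epoch is opened, and after each update or rule, the following hold for every cluster $U$, every $v\in U$ and every $S\subseteq U$.*

- *(I1) $\partial(U)=0$ and $b(v)\ge\deg_H(v)$.*
- *(I2) $r(U)\le\lambda$ and $w(v)\ge r(U)\deg_G(v)$. At most $w(v)/\lambda$ dead edges are incident to $v$.*
- *(I3) $6\min\{b(S),b(U\setminus S)\}\le\Lambda\,\partial(S)+a(S)$.*

*Proof.* (I1) Rebuild retires all live edges that would join different clusters. Step 2 of the first Rebuild sets $b(v)=\deg_G(v)$. From then on $b$ only grows and $H$ only loses edges.

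(I2) This holds when the initial weight is issued. Each edge that is inserted or retired brings at least $\lambda\ge r(U)$ to its endpoints. Double issues enough weight for the new rate. Since $\operatorname{out}(U)\le\operatorname{vol}(U)$, it applies only when $r(U)<\lambda/(4L)$, so the new rate is at most $\lambda$.

(I3) This is trivial for singletons. It holds for the parts created by Rebuild, by Lemma 3.2 and $\Lambda\psi=6$. Issuing weight preserves it. So does deleting a live edge or retiring it with fee $\Lambda$, because if $\partial(S)$ drops by one then $a(S)$ grows by $\Lambda$. Finally, for $S\subseteq U\setminus X$, Steps 2–4 of Rebuild leave the right side unchanged, and replacing $U$ by $U\setminus X$ cannot increase the left side. ∎

For a call Rebuild($X$), let $A_X$ be the value of $a(X)$ when the call begins. These $A_X$ units become settled and stay settled, so
$$\sum_{\text{calls}}A_X\le W.\tag{1}$$

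**Lemma 4.5** (Total weight). *At all times $W\le8m_0\le N$. Throughout a call Rebuild($X$) we have $w(X)\le3A_X$.*

*Proof.* We bound each source of weight.

Opening the epoch issues at most $2m_0$ before the first Rebuild. The updates issue at most $2\Lambda\cdot m_0/\Lambda=2m_0$.

A call Rebuild($X$) begins with $w(X)\le2A_X$ and $\partial(X)\le2A_X/c$. Step 1 issues at most $2\Lambda\cdot2A_X/c=A_X/8$. So $b(X)\le3A_X$ in Step 3, which then issues at most $2\lambda\cdot\gamma(6/\Lambda)\cdot3A_X\le A_X/8$. This proves the second claim. By (1), all calls together issue at most $W/4$.

Edges leaving a cluster are dead by (I1). By (I2), an application of Double thus issues
$$r(U)\operatorname{vol}(U)<\frac{\lambda\operatorname{out}(U)}{4L}\le\frac{w(U)}{4L}.$$
The rate of a vertex's cluster starts at $1$, never decreases, and stays at most $\lambda\le N$. So each vertex takes part in at most $L$ doublings, and all doublings together issue at most $W/4$.

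Altogether $W\le4m_0+W/2$. ∎

**Lemma 4.6** (Expansion). *At rest, every cluster $U$ and every $S\subseteq U$ satisfy $\min\{w(S),w(U\setminus S)\}\le3c\,\partial(S)$.*

*Proof.* Since $\partial(S)=\partial(U\setminus S)$, we may assume $b(S)\le b(U\setminus S)$. At rest no label equals $h$. So (I3) and Lemma 4.2 give
$$6b(S)\le\Lambda\,\partial(S)+a(S),\qquad a(S)\le3b(S)+c\,\partial(S).$$
Adding these gives $3b(S)\le(\Lambda+c)\,\partial(S)$, so $b(S)\le\frac c2\partial(S)$. The second inequality now gives $a(S)\le\frac{5c}2\partial(S)$. ∎

A cluster with more than one vertex lies inside a rebuilt set, so its vertices have positive weight. By Lemma 4.6 it is connected at rest. In particular, isolated vertices are singleton clusters, as promised. We can now prove Theorem 4.1.

**The three properties.** Suppose the algorithm is at rest, and let $m$ be the current number of edges. Then $m\ge m_0-m_0/\Lambda\ge m_0/2$. By (I1), (I2) and Lemma 4.5,
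$$\sum_U\operatorname{out}(U)\le W/\lambda\le16m/\lambda\le(32/\alpha)\,\phi m.$$
This is Property 1. It also gives item 1 of the theorem, because $32/\alpha\le\phi^{-1/2}$ for large $n$.

For Property 2, note that $\alpha/\phi_U=\lambda/r(U)$. Let $v\in U$ have $\beta$ edges leaving $U$. They are dead, so by (I2) the degree of $v$ in $G[U]^{\alpha/\phi_U}$ is at most
$$\deg_G(v)+\frac{\lambda\beta}{r(U)}\le\frac{2w(v)}{r(U)}=\frac{w(v)}{3c\,\phi_U}.$$
Since $H\subseteq G$, Lemma 4.6 shows that $G[U]^{\alpha/\phi_U}$ is a $\phi_U$-expander.

Property 3 holds because Double does not apply, which means $\operatorname{out}(U)\le(4L/\alpha)\,\phi_U\operatorname{vol}(U)$.

**Updates to the contracted graph.** An edge update within the epoch changes at most one edge of $G_{\mathcal U}$.

In Rebuild($X$), the set $U\setminus X$ keeps the node of $U$. We delete the edges of $G_{\mathcal U}$ that have an original endpoint in $X$, delete the old node if $X=U$, create the new nodes, and insert their edges. Every edge involved is incident to $X$ and is dead after the call. By (I2) and Lemma 4.5, this makes at most $6A_X/\lambda$ edge updates.

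When the epoch ends, we delete the at most $W/\lambda$ edges of $G_{\mathcal U}$, and then the nodes of the clusters of positive weight. By (1), the epoch causes $O(m_0/\lambda)$ edge updates in total.

**Running time.** We store the excesses, the values $\operatorname{out}(U)$ and $\operatorname{vol}(U)$, each cluster in a search tree ordered by label, and lists of the vertices and clusters to which a rule applies. A move at $v$ then takes time $\tilde O(1+\deg_H(v))$.

The energy is zero before any weight is issued, and issuing one unit raises it by at most $h$. Nothing else raises it. Indeed, removing an edge or a vertex removes a nonnegative term, and Step 2 of Rebuild sets all terms involving $X$ to zero, since no live edge leaves $X$. By Lemma 4.3, all moves together take time $\tilde O(hW)$.

Since $\operatorname{vol}(X)\le w(X)\le3A_X$, finding and rebuilding $X$ takes time $\tilde O(\Lambda A_X)$. By (1), this sums to $\tilde O(\Lambda W)$. Each vertex of positive weight takes part in at most $L$ doublings, so doublings take time $\tilde O(W)$. Clearing the data at the end of the epoch also takes time $\tilde O(W)$.

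Thus the algorithm always comes to rest, and the epoch takes time $\tilde O(1+m_0/\phi^2)$.

**Summing over epochs.** The first epoch opens with no edges. A finished epoch that opened with $m_0$ edges has received $k'>m_0/\Lambda$ edge updates, counting the one that ended it. The next epoch then opens with at most $m_0+k'\le2\Lambda k'$ edges. So the values $m_0$ sum to at most $2\Lambda k$ over all epochs.

Hence $G_{\mathcal U}$ undergoes $O(k\Lambda/\lambda)=O(\gamma k)$ edge updates, and the total time is $\tilde O(k\Lambda/\phi^2)=\tilde O(k/\phi^3)$. The claim about vertex updates is immediate. This proves Theorem 4.1. ∎

## 5 Fully Dynamic Expander Hierarchy

*Proof of Theorem 1.3.* Let $t=\lfloor2\log N/\log(1/\phi)\rfloor+1$. For $i=0,\dots,t-1$, run the algorithm of Theorem 4.1 on $G^i$, where $G^0=G$ and $G^{i+1}$ is the contracted graph maintained at level $i$. After an update to $G$, process the levels in order, passing on the changes one at a time. Even in intermediate states, distinct edges of $G^{i+1}$ come from distinct edges of $G^i$, so no level ever has more than $N/8$ edges.

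When all levels are at rest, $|E(G^t)|\le\phi^{t/2}N<1$. So $G^0,\dots,G^t$ is an $(\alpha,\phi)$-expander hierarchy with no slack. Every vertex stores its cluster and its degree, so the forest and its capacities are explicit.

If $G$ undergoes $k$ edge updates, then $G^i$ undergoes at most $O(\gamma)^i\,k$. Level $i$ handles these in time $O(\gamma)^i\cdot\tilde O(k/\phi^3)$. This also bounds the number of vertex updates they generate, and each of those costs $\tilde O(1)$ on every higher level. After $\tilde O(n)$ time to set up the edgeless graph, the total time is therefore $k\,\phi^{-3}(\log n)^{O(t)}$.

Only Lemma 3.2 uses randomness, and each call uses new random bits. Whatever the adversary has seen so far, a call fails with probability at most $N^{-10}$. The time bound holds up to the first failure. Since $k\le N$, $\phi\ge1/n$ and $t=O(\sqrt{\log n})$, there are at most $N^5$ calls until then. So with probability at least $1-N^{-5}$ no call fails. ∎

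## Appendix A: Proof of Lemma 3.2

Add $b(v)-\deg_F(v)$ loops at each vertex $v$. The resulting graph $F'$ has degrees $b$ and at most $b(X)$ edges. A part $Y$ satisfies item 2 exactly when $F'[Y]^1$ is a $\psi$-expander.

It remains to reduce the error probability. We solve inputs of constant size by exhaustive search and abort runs that exceed their time bound. Then both algorithms of Fact 3.1 succeed with probability at least $1/2$ on every input. Choose $\psi'=\Theta(\psi\log^2N)$ with $\psi'\ge\psi$ so that the cuts promised by (b) have conductance below $\psi'$. If $\psi'\ge1$, the partition into singletons is a valid answer.

Otherwise, a *trial* runs (a) on $F'$ with parameter $\psi'$. For each part $Y$, it then runs (b) on $F'[Y]^1$ with parameter $\psi$, independently $12L$ times. The trial is rejected if (a) returns no partition, if more than $\gamma\psi\,b(X)$ edges join different parts, or if some run of (b) exhibits a cut of conductance below $\psi'$. These conditions can be checked directly. We return the first accepted partition among $12L$ trials.

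For a suitable $\gamma=\Theta(\log^5N)$, every trial in which (a) succeeds is accepted. So all trials are rejected with probability at most $N^{-12}$. A trial with a part $Y$ for which $F'[Y]^1$ is not a $\psi$-expander is accepted with probability at most $N^{-12}$. The total error is at most $(12L+1)N^{-12}\le N^{-10}$, and the time is $\tilde O(b(X)/\psi)$. ∎
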